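\documentclass[11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\calU}{\mathcal U}
\newcommand{\calF}{\mathcal F}
\newcommand{\calH}{\mathcal H}
\newcommand{\calC}{\mathcal C}
\newcommand{\calE}{\mathcal E}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}

\title{A uniform bound for single-exponential multicolor\\ Ramsey numbers of $3$-graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $r(G;q)$ denote the $q$-color Ramsey number of a fixed $3$-uniform hypergraph $G$. Brada\v{c}, Fox and Sudakov showed that $r(G;q)$ is either double-exponential in $q$ or at most $2^{q^{C}}$ for some $C=C(G)$, and asked whether every positive integer occurs as the correct power of $q$. We show that it does not: whenever $r(G;q)$ is not double-exponential, it is at most $2^{O(q^3\log q)}$. We also determine the power of $q$ for two large families. In particular, $r(G;q)=2^{q^{1+o(1)}}$ for every iterated tripartite $G$ which is not tripartite.
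\end{abstract}

\section{Introduction}

For a $k$-uniform hypergraph, or $k$-graph, $G$, the Ramsey number $r(G;q)$ is the least $N$ for which every $q$-coloring of the $k$-subsets of an $N$-element set has a monochromatic copy of $G$. We are interested in its growth when $G$ is fixed and $q$ tends to infinity. For graphs there are two regimes. Bipartite graphs have polynomial Ramsey numbers, while all other graphs satisfy $2^{q}\le r(G;q)\le 2^{O(q\log q)}$, the upper bound coming from the argument of Erd\H{o}s and Szekeres~\cite{ES}. A recent construction of OpenAI shows that the upper bound is the truth for triangles (see~\cite{Steiner}).

For $3$-graphs there are more possibilities. Abbott and Williams~\cite{AW} proved that $r(K_4^{(3)};q)$ is double-exponential. Axenovich, Gy\'arf\'as, Liu and Mubayi~\cite{AGLM} observed that $r(G;q)$ is at most polynomial if $G$ is tripartite and at least $2^{\Omega(q)}$ otherwise, and they asked which other jumps occur. Brada\v{c}, Fox and Sudakov~\cite{BFS} then found the tower height of $r(G;q)$ for every $3$-graph $G$.

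Their answer uses the following classes. Suppose that $U\subsetneq V(G)$ has at least two vertices and that no edge has exactly two vertices in $U$. Delete the edges inside $U$ and identify $U$ to a single vertex $v^*$. If $H$ is the resulting $3$-graph, then $G$ is \emph{reducible} to $(H,G[U])$. Let $\calU_1$ be the class of $3$-graphs in which some vertex set meets each edge exactly once. For $\ell\ge2$, a $3$-graph is in $\calU_\ell$ if it is in $\calU_{\ell-1}$ or is reducible to a pair $(H,F)$ with $H\in\calU_{\ell-1}$ and $F\in\calU_\ell$. Put $\calU=\bigcup_\ell\calU_\ell$.

\begin{theorem}[\cite{BFS}]\label{thm:BFS}
If $G\in\calU_\ell$, then $r(G;q)\le 2^{O(q^\ell\log q)}$. If $G\notin\calU$, then $r(G;q)\ge 2^{2^{\Omega(q)}}$.
\end{theorem}

The classes $\calU_\ell$ are strictly increasing, so the power of $q$ in this theorem is unbounded. Brada\v{c}, Fox and Sudakov gave examples for which the correct power is $1$ or $2$, and raised the following question.

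\begin{problem}[{\cite[Problem 4.1]{BFS}}]\label{prob}
Is it true that for each $\ell\ge1$ some $3$-graph $G$ satisfies $r(G;q)=2^{q^{\ell+o(1)}}$?
\end{problem}

Our main result replaces the power $\ell$ in Theorem~\ref{thm:BFS} by an absolute constant.

\begin{theorem}\label{thm:main}
Every fixed $G\in\calU$ satisfies $r(G;q)\le 2^{O(q^3\log q)}$.
\end{theorem}

Thus multicolor Ramsey numbers of $3$-graphs jump from $2^{O(q^3\log q)}$ to $2^{2^{\Omega(q)}}$. The answer to Problem~\ref{prob} is negative, and in fact no $\ell\ge4$ occurs. The power $3$ cannot be lowered below $2$, and we do not know whether it can be lowered to $2$ for all of $\calU$. We do obtain the correct power for two families, which we now define.

\begin{defn}
Given a $3$-graph $H$ on $[h]$ and $3$-graphs $F_1,\dots,F_h$, let $H[F_1,\dots,F_h]$ be the disjoint union of the $F_i$ together with all triples that meet each of $F_i,F_j,F_k$ for some edge $ijk$ of $H$. If the $F_i$ have no edges, this is a \emph{blow-up} of $H$. Write $\bullet$ for a single vertex, and $S_h$ for the star on $[h]$ whose edges are all triples containing $1$. Define
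\[
H^0=\bullet,\quad H^d=H[H^{d-1},\dots,H^{d-1}],\qquad
C_{t,0}=\bullet,\quad C_{t,d}=S_{t+1}[\bullet,C_{t,d-1},\dots,C_{t,d-1}].
\]
A $3$-graph is \emph{iterated tripartite} if it is a subgraph of some $S_3^d$, and \emph{conical} if it is a subgraph of a blow-up of some $C_{t,d}$. Following~\cite{BFS}, it is \emph{forward-colorable} if its vertices can be given integer labels so that, in each edge, the largest label appears exactly twice.
\end{defn}

Iterated tripartite $3$-graphs go back to Erd\H{o}s and Hajnal~\cite{EH} and are central to the study of off-diagonal hypergraph Ramsey numbers; see~\cite{CFG,GHL}.

\begin{theorem}\label{thm:sharp}
Let $G$ be a fixed $3$-graph.
\begin{enumerate}[label=\alph*)]
\item If $G$ is iterated tripartite but not tripartite, then $2^{\Omega(q)}\le r(G;q)\le 2^{q(\log q)^{O(1)}}$.
\item If $G$ is conical, then $r(G;q)\le 2^{q^2(\log q)^{O(1)}}$.
\item If $G$ is neither iterated tripartite nor forward-colorable, then $r(G;q)\ge 2^{\Omega(q^2)}$.
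\end{enumerate}
\end{theorem}

The main content of this theorem is in the upper bounds. The lower bound in a) is from~\cite{AGLM}, and c) comes from a sharper analysis of a coloring in~\cite{BFS}. Parts b) and c) show, for instance, that the $3$-graphs $G_\ell\in\calU_\ell\setminus\calU_{\ell-1}$ constructed in~\cite{BFS} have $r(G_\ell;q)=2^{q^{2+o(1)}}$ for every $\ell\ge2$.

Both theorems are proved in Section~\ref{sec:proofs}. In Section~\ref{sec:examples} we treat the $3$-graphs $G_\ell$, and show that a forward-colorable $3$-graph can have Ramsey number at least $2^{q^{3/2-o(1)}}$. Section~\ref{sec:concluding} lists what remains open. Logarithms are to base $2$, we assume $q\ge 3$, and implicit constants may depend on the fixed hypergraph.

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:sharp}}\label{sec:proofs}

\subsection{The general upper bound}

\textbf{Proof sketch}\\
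Suppose that a coloring has no monochromatic $G=H[F,\dots,F]$. As in~\cite{BFS}, we repeatedly pass to a subset on which the hypergraph forbidden in one of the colors becomes simpler. In~\cite{BFS} this is done by fixing a red copy of all but one of the parts of $G$. The vertices that can play the role of the last part then span no red $F$. The loss in this step depends on the Ramsey number of the fixed structure, which is why the power of $q$ grows with the depth of $G$.

We do not fix the other parts. If there are many red copies of $H$, choose $v(H)-1$ vertices at random, and let $E_x$ be the event that $x$ completes them to a red $H$. Keep the vertices for which $E_x$ is reasonably likely. If they span a red $F$ whose events have a large intersection, we use it as the first part of $G$ and proceed to the second. This must fail at some point. We are then left with a large set in which red copies of $F$ may exist, but only on vertices whose events are nearly disjoint. The loss now depends only on the density of $H$.

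To use this weaker conclusion, we sample one outcome for each color and keep the vertices whose events all occur. Almost no remaining tuple has nearly disjoint events, so the argument can be repeated. There are $O(q)$ rounds, and each loses a factor of $(q\cdot r(H;q))^{O(q)}$.

\begin{defn}
For $L\ge1$, an \emph{$L$-system} on a finite set $V$ consists of a finite probability space $\Omega$ and events $(E_x)_{x\in V}$, each of probability at least $2^{-L}$. The \emph{weight} of a set or tuple $T$ of vertices is $w(T)=\Prob\big(\bigcap_{x\in T}E_x\big)$. A family $\calF$ of nonempty sets is \emph{$(L,M)$-blocked} on $V$ if there is an $L$-system on $V$ in which every $T\in\calF$ with $T\subseteq V$ has $w(T)<2^{-M}$.
\end{defn}

The following properties are immediate.
\begin{enumerate}[label=B\arabic*)]
\item A family which is $(L,M)$-blocked on $V$ is $(L,M)$-blocked on every subset of $V$.
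\item The empty family is $(L,M)$-blocked for all $L$ and $M$.
\item The family of all singletons is not $(L,L)$-blocked on any nonempty set.
\end{enumerate}

Let $\calH$ be a set of $h$-tuples, each with distinct entries. We write $\calH[\calF]$ for the family of unions $T_1\cup\dots\cup T_h$, where $T_1,\dots,T_h\in\calF$ and $T_1\times\dots\times T_h\subseteq\calH$. The sets $T_i$ are then necessarily disjoint. Our first lemma passes from $\calH[\calF]$ to $\calF$.

\begin{lemma}\label{lem:reduce}
Let $\varphi\colon[1,\infty)\to[1,\infty)$ satisfy $\varphi(x)\ge x$, let $D_0\ge1$, and put $D_{i+1}=\varphi(D_i+1)$. Suppose that a system on a nonempty set $W$ satisfies
\[
\sum_{T\in\calH\cap W^h}w(T)\ge 2^{-D_0}|W|^h,
\]
and that each member of $\calH[\calF]$ contained in $W$ has weight less than $2^{-D_h}$. Then there are $L\in[D_0,D_h]$ and $W'\subseteq W$ with $|W'|\ge2^{-L}|W|$ such that $\calF$ is $(L,\varphi(L))$-blocked on $W'$.
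\end{lemma}

\begin{proof}
Suppose not. Give $W$ the uniform measure, and let $\calE_0$ be the set of $(x_1,\dots,x_h,\omega)\in W^h\times\Omega$ with $(x_1,\dots,x_h)\in\calH$ and $\omega\in\bigcap_iE_{x_i}$. We choose members $T_1,\dots,T_h$ of $\calF$ inside $W$, one at a time, so that
\[
\calE_i=\{(x_{i+1},\dots,x_h,\omega): (x_1,\dots,x_h,\omega)\in\calE_0\text{ for all }x_1\in T_1,\dots,x_i\in T_i\}
\]
has probability at least $2^{-D_i}$ in $W^{h-i}\times\Omega$. For $i=0$ this is the hypothesis.

Given $T_1,\dots,T_i$ with $i<h$, put $L=D_i+1$, so that $D_0\le L\le D_h$. For $x\in W$, let $E'_x\subseteq W^{h-i-1}\times\Omega$ be the fiber of $\calE_i$ over $x_{i+1}=x$, and let $W'=\{x:\Prob(E'_x)\ge2^{-L}\}$. The average of $\Prob(E'_x)$ is at least $2\cdot2^{-L}$, so $|W'|\ge2^{-L}|W|$. The events $E'_x$ form an $L$-system on $W'$. By assumption, $\calF$ is not $(L,\varphi(L))$-blocked on $W'$. Hence some $T_{i+1}\in\calF$ inside $W'$ satisfies
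\[
\Prob(\calE_{i+1})=\Prob\Big(\bigcap_{x\in T_{i+1}}E'_x\Big)\ge2^{-\varphi(L)}=2^{-D_{i+1}}.
\]

At the end $\calE_h$ is nonempty, so $T_1\times\dots\times T_h\subseteq\calH$. Thus $T_1\cup\dots\cup T_h$ is a member of $\calH[\calF]$ of weight at least $\Prob(\calE_h)\ge2^{-D_h}$, a contradiction.
\end{proof}

The next lemma is an application of dependent random choice (see~\cite{FS}) to $q$ systems at once. What matters is that the weight guaranteed in one system does not depend on the parameters $L_c$ of the others.

\begin{lemma}\label{lem:drc}
Let $h\ge1$ and $0<\varepsilon<1$. For each $c\in[q]$, let $w_c$ be the weight function of an $L_c$-system on a nonempty set $V$. There is $W\subseteq V$ with $|W|\ge2^{-1-\sum_cL_c}|V|$ such that all but at most $\varepsilon|W|^h$ tuples $T\in W^h$ satisfy
\begin{equation}\label{eq:heavy}
w_c(T)\ge\frac{\varepsilon}{2q}\,2^{-hL_c}\qquad\text{for every }c\in[q].
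\end{equation}
\end{lemma}

\begin{proof}
Sample an outcome from each of the $q$ probability spaces independently. Let $W$ consist of the vertices whose events occur in all the systems, and let $W_c$ consist of those whose events occur in all systems other than the $c$-th. Conditionally on $W_c$, the expectation of $|W|$ is at least $2^{-L_c}|W_c|$. By Jensen's inequality, $\E|W|^h\ge2^{-hL_c}\E|W_c|^h$.

Let $X$ count the tuples in $W^h$ which violate~\eqref{eq:heavy}. Since $\Prob(T\in W^h)=w_c(T)\,\Prob(T\in W_c^h)$ for every $T$ and $c$, we have
\[
\E X\le\sum_{c=1}^q\frac{\varepsilon}{2q}\,2^{-hL_c}\,\E|W_c|^h\le\frac\varepsilon2\,\E|W|^h.
\]
Therefore some outcome satisfies
\[
|W|^h-X/\varepsilon\ge\tfrac12\E|W|^h\ge\tfrac12\big(2^{-\sum_cL_c}|V|\big)^h,
\]
which gives both conclusions.
\end{proof}

We can now bound the Ramsey number of $H^d$ in terms of that of $H$. The depth $d$ affects only the constant.

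\begin{proposition}\label{prop:power}
For all $h\ge3$ and $d\ge1$ there is a constant $C$ such that every $3$-graph $H$ on $[h]$ satisfies
\[
r(H^d;q)\le\big(q\cdot r(H;q)\big)^{Cq^2}.
\]
\end{proposition}

\begin{proof}
Put $R=r(H;q)$ and $K=\log(4qR^h)$. Define $a_0=1$, $a_j=(h+2)(2a_{j-1})^h$ and $A=a_1\cdots a_d$. It suffices to derive a contradiction from a $q$-coloring on $N\ge R\cdot2^{3dAKq^2}$ vertices with no monochromatic $H^d$.

Let $\calH_c$ be the set of $h$-tuples forming a labelled copy of $H$ in color $c$. Let $\calF_{c,0}$ be the family of singletons and put $\calF_{c,j}=\calH_c[\calF_{c,j-1}]$. Each member of $\calF_{c,j}$ spans a copy of $H^j$ in color $c$, so $\calF_{c,d}$ is empty.

We maintain a vertex set $V$ and, for each color $c$, an integer $0\le j_c\le d$ and a real number $L_c$ such that
\[
K\le L_c\le Ka_{j_c+1}\cdots a_d\qquad\text{and}\qquad \calF_{c,j_c}\text{ is }(L_c,a_{j_c}L_c)\text{-blocked on }V.
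\]
By B2), we may start with the whole vertex set, $j_c=d$ and $L_c=K$. By B3), every $j_c$ is positive as long as $V$ is nonempty.

In one round, take systems witnessing these statements and apply Lemma~\ref{lem:drc} with $\varepsilon=1/(2R^h)$, so that $\varepsilon/(2q)=2^{-K}$. Suppose that the resulting set $W$ has at least $R$ vertices. Each $R$-subset of $W$ contains a monochromatic $H$, so $W$ contains at least $\binom{|W|}{h}/\binom Rh\ge(|W|/R)^h$ monochromatic labelled copies of $H$. At least half of them satisfy~\eqref{eq:heavy}. Hence, for some color $c$, at least $2^{-K}|W|^h$ tuples in $\calH_c\cap W^h$ have $w_c(T)\ge2^{-K-hL_c}$, and
\[
\sum_{T\in\calH_c\cap W^h}w_c(T)\ge2^{-(h+2)L_c}|W|^h.
\]
Write $j=j_c$, and set $D_0=(h+2)L_c$ and $\varphi(x)=a_{j-1}x$. Then $D_h\le(2a_{j-1})^hD_0=a_jL_c$, so Lemma~\ref{lem:reduce} applies to $\calH_c$ and $\calF_{c,j-1}$. It gives $L\in[L_c,a_jL_c]$ and a set $W'$ of size at least $2^{-L}|W|$ on which $\calF_{c,j-1}$ is $(L,a_{j-1}L)$-blocked. Replace $(V,j_c,L_c)$ by $(W',j-1,L)$. The conditions for the other colors persist by B1).

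A round divides $|V|$ by at most $2^{1+qAK+AK}\le2^{3qAK}$. By the choice of $N$, we can perform $qd$ rounds with all sets having at least $R$ vertices. Each round decreases $\sum_cj_c$ by one, so the $j_c$ cannot all remain positive, a contradiction.
\end{proof}

\subsection{Saving a factor of $q$}

The preceding proof pays for all $q$ systems in every round. When their parameters are polylogarithmic in $q$, we can instead use density increments, whose benefit is never lost on passing to a subset. The increment comes from the method of Kelley and Meka~\cite{KM}. The next lemma is a variant of the graph statements in Kelley, Lovett and Meka~\cite{KLM} and Filmus, Hatami, Hosseini and Kelman~\cite{FHHK}, and its proof follows their ideas. Throughout this subsection, $\gamma=2^{-11}$.

\begin{lemma}\label{lem:KM}
Let $k\ge2$ be even, let $0<p\le1$ and put $\tau=(p/2)^{4k/\gamma}$. Let $V$ be a nonempty finite set and let $(E_x)_{x\in V}$ be events of probability at least $p$ in a finite probability space $\Omega$. Then at least one of the following holds.
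\begin{enumerate}[label=(\roman*)]
\item There is an event $\Omega'$ with $\Prob(\Omega')\ge\tau$ such that $\Prob(E_x\mid\Omega')\ge(1+\gamma)p$ for at least $\tau|V|$ vertices $x$.
\item For $h\in\{2,3\}$, all but at most $2^{-k}|V|^h$ tuples $T\in V^h$ have $w(T)\ge p^h/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that (i) fails, and put $m=k/\gamma$ and $p'=\min\{1,(1+\gamma)p\}$. Let $g_x=\mathbf 1_{E_x}/\Prob(E_x)$ and $f_x=pg_x$, so that $0\le f_x\le\mathbf 1_{E_x}$. Below, $x,x_1,x_2,\dots$ are uniform in $V$ and $\omega,\omega_1,\omega_2,\dots$ are sampled from $\Omega$, all independently. Define
\[
Z_s=\E_\omega\, g_{x_1}(\omega)\cdots g_{x_s}(\omega).
\]
Then $Z_1=1$ and $w(x_1,\dots,x_s)\ge p^sZ_s$.

We first bound the moments of $Z_s$. For all $\alpha\colon V\to[0,1]$ and $\beta\colon\Omega\to[0,1]$,
\begin{equation}\label{eq:rect}
\E\, f_x(\omega)\alpha(x)\beta(\omega)\le p'\,\E\,\alpha(x)\beta(\omega)+\tau.
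\end{equation}
Indeed, by linearity we may assume that $\beta$ is the indicator of an event. If this event has probability less than $\tau$, then \eqref{eq:rect} is trivial. Otherwise it follows from the failure of (i). Now let $s\le4$, and remove the factors of $\prod_{i\le s,\,l\le m}f_{x_i}(\omega_l)$ one at a time. When $f_{x_i}(\omega_l)$ is removed, condition on all variables other than $x_i$ and $\omega_l$. The product of the remaining factors then has the form $\alpha(x_i)\beta(\omega_l)$, so~\eqref{eq:rect} applies. This gives
\[
p^{sm}\,\E Z_s^m=\E\prod_{i\le s,\,l\le m}f_{x_i}(\omega_l)\le(p')^{sm}+sm\tau.
\]
As $sm\tau\le p^{sm}$, we obtain $\E Z_s^m\le2e^{sk}$. In particular, $\|Z_s\|_k\le\|Z_s\|_m\le2$ for $s\le4$.

Next let $u_x=g_x-1$ and $Y=Z_2-1=\E_\omega u_{x_1}(\omega)u_{x_2}(\omega)$. Every moment of $Y$ is nonnegative, since
\[
\E Y^i=\E_{\omega_1,\dots,\omega_i}\Big(\E_x\prod_{l\le i}u_x(\omega_l)\Big)^2.
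\]
Hence $\gamma^{-k}\E Y^k\le\binom mk\E Y^k\le\E(1+Y)^m\le2e^{2k}$, and so $\|Y\|_k\le11\gamma$.

Finally, put $P=\E_x\prod_{l\le k}g_x(\omega_l)$ and $Q=\E_x\prod_{l\le k}u_x(\omega_l)$. For $s\in\{1,2\}$, the Cauchy--Schwarz inequality gives
\[
\E(Z_{s+1}-Z_s)^k=\E[P^sQ]\le\big(\E P^{2s}\,\E Q^2\big)^{1/2}=\big(\E Z_{2s}^k\,\E Y^k\big)^{1/2}\le(22\gamma)^{k/2}\le8^{-k}.
\]
Thus $\|Z_h-1\|_k\le1/4$ for $h\in\{2,3\}$. By Markov's inequality, $\Prob(Z_h<1/2)\le2^{-k}$, which proves (ii).
\end{proof}

We use the following parameters for the rest of the subsection. Let $J$ be a fixed positive integer, and let $K$ be the least even integer which is at least $\max\{2^{14},\log(4q)\}$. Put
\[
b_0=1,\qquad b_j=48b_{j-1}^3,\qquad\Lambda=K^{b_1\cdots b_J},\qquad\Delta=2qJ\Lambda^5=q(\log q)^{O(1)}.
\]
For $0\le j\le J$, call a family \emph{$j$-blocked} on $V$ if it is $(L,L^{b_j})$-blocked on $V$ for some $L$ with $K\le L\le K^{b_{j+1}\cdots b_J}$. The empty family is $J$-blocked, and the family of singletons is not $0$-blocked on a nonempty set.

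\begin{lemma}\label{lem:phase}
Let $h\in\{2,3\}$ and let the $h$-subsets of a set $U$ with $|U|\ge6\cdot2^\Delta$ be $q$-colored. Let $\calH_c$ consist of all orderings of the $h$-subsets of color $c$. For each $c\in[q]$, suppose that we have integers $0\le\alpha_c<\beta_c\le J$ and families $\calF_{c,\alpha_c},\dots,\calF_{c,\beta_c}$ with $\calF_{c,j}=\calH_c[\calF_{c,j-1}]$ for $\alpha_c<j\le\beta_c$, such that $\calF_{c,\beta_c}$ is $\beta_c$-blocked on $U$. Then, for some $c$, the family $\calF_{c,\alpha_c}$ is $\alpha_c$-blocked on a subset of $U$ of size at least $2^{-\Delta}|U|$.
\end{lemma}

\begin{proof}
We maintain a nonempty set $V\subseteq U$. For each color $c$ we keep an index $j_c$ and an $L_c$-system $(E^c_x)$ witnessing that $\calF_{c,j_c}$ is $j_c$-blocked on $V$. We also keep an integer $i_c\ge0$ and an event $B_c$ in the space of this system such that
\begin{equation}\label{eq:invariant}
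\Prob(B_c)\ge2^{-i_cL_c^3}\qquad\text{and}\qquad\Prob(E^c_x\mid B_c)\ge p_c:=(1+\gamma)^{i_c}2^{-L_c}\quad\text{for all }x\in V.
\end{equation}
Since $p_c\le1$, we always have $i_c\le L_c/\gamma\le L_c^2$. Initially $V=U$, $j_c=\beta_c$, $i_c=0$ and $B_c$ is the whole space. We stop as soon as $j_c=\alpha_c$ for some $c$.

Suppose that we have not stopped and that $|V|\ge6$. Let $c$ be the most frequent color in $V$, so that $|\calH_c\cap V^h|\ge|V|^h/(2q)$, and write $L=L_c$ and $j=j_c$. Apply Lemma~\ref{lem:KM} to the system of color $c$ conditioned on $B_c$, with $k=K$ and $p=p_c$. Here $\tau\ge2^{-2^{13}K(L+1)}\ge2^{-L^3}$.

If (i) holds, replace $B_c$ by the subevent it provides, replace $V$ by the corresponding set of vertices, and increase $i_c$ by one. This preserves~\eqref{eq:invariant} and divides $|V|$ by at most $2^{L^3}$.

Otherwise (ii) holds. As $2^{-K}\le1/(4q)$, at least $2^{-K}|V|^h$ tuples in $\calH_c\cap V^h$ have conditional weight at least $p_c^h/2$. In the unconditioned system their total weight is at least
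\[
2^{-K}\cdot2^{-L^5}\cdot2^{-3L-1}|V|^h\ge2^{-L^6}|V|^h.
\]
Take $D_0=L^6$ and $\varphi(x)=x^{b_{j-1}}$. Then $D_h\le L^{6(2b_{j-1})^3}=L^{b_j}$, so Lemma~\ref{lem:reduce} applies. It gives a subset of $V$ of size at least $2^{-\Lambda}|V|$ on which $\calF_{c,j-1}$ is $(j-1)$-blocked. Pass to this subset, decrease $j_c$ by one, and take the new witnessing system for color $c$, with $i_c=0$ and $B_c$ the whole space.

Neither step affects the conditions for other colors. For a given pair $(c,j)$ there are at most $\Lambda^2$ steps of the first kind and one of the second. Together they divide $|V|$ by at most $2^{\Lambda^5+\Lambda}$. There are at most $qJ$ such pairs, so $|V|\ge2^{-\Delta}|U|\ge6$ throughout, and the process ends with $j_c=\alpha_c$ for some $c$.
\end{proof}

For iterated tripartite $3$-graphs we apply this lemma once. For conical $3$-graphs we apply it $O(q)$ times, each time in the link of a vertex.

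\begin{proposition}\label{prop:families}
For fixed $d\ge1$ and $t\ge2$, we have $r(S_3^d;q)\le2^{q(\log q)^{O(1)}}$ and $r(C_{t,d};q)\le2^{q^2(\log q)^{O(1)}}$.
\end{proposition}

\begin{proof}
For the first bound, take $J=d$ and suppose that a coloring on $6\cdot2^\Delta$ vertices has no monochromatic $S_3^d$. Use Lemma~\ref{lem:phase} with $h=3$, $\alpha_c=0$, $\beta_c=d$ and $\calF_{c,0}$ the family of singletons. Each $\calF_{c,d}$ is empty, so the hypothesis holds, and the conclusion contradicts B3).

For the second bound, we may assume that $t=2^s$ with $s\ge1$. Take $J=d(s+1)$ and suppose that a coloring on $6\cdot2^{2qd\Delta}$ vertices has no monochromatic $C_{t,d}$. Let $\calC_{c,i}$ be the family of vertex sets of copies of $C_{t,i}$ in color $c$. We maintain a set $V$ and integers $d_c$ such that $\calC_{c,d_c}$ is $d_c(s+1)$-blocked on $V$ for each $c$. We start with the whole vertex set and $d_c=d$. By B3), all $d_c$ are positive while $V$ is nonempty.

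In one round, take witnessing $L_c$-systems $(E_x^c)$ and apply Lemma~\ref{lem:drc} with $h=2$ and $\varepsilon=1/2$. Averaging over the resulting set $W$, we find $v\in W$ and $U\subseteq W\setminus\{v\}$ with
\[
|U|\ge|W|/2-1\ge2^{-q\Lambda-3}|V|\ge2^{-\Delta}|V|
\]
such that $w_c(v,x)\ge2^{-2L_c}/(4q)\ge2^{-3L_c}$ for all $x\in U$ and all $c$. Give each pair $xy$ in $U$ the color of the triple $vxy$, and let $\calH_c$ be the set of ordered pairs of color $c$. Put $\alpha_c=(d_c-1)(s+1)$ and $\beta_c=\alpha_c+s$. Define $\calF_{c,\alpha_c}=\calC_{c,d_c-1}$ and $\calF_{c,j}=\calH_c[\calF_{c,j-1}]$ for $\alpha_c<j\le\beta_c$.

A member $T$ of $\calF_{c,\beta_c}$ is a union of $t$ disjoint members of $\calC_{c,d_c-1}$, with all pairs between different members having color $c$. Hence $T\cup\{v\}\in\calC_{c,d_c}$. The events $E^c_x\cap E^c_v$ form a $3L_c$-system on $U$, in which $T$ has weight $w_c(T\cup\{v\})$. Since $\beta_c+1=d_c(s+1)$ and $3L_c\le(3L_c)^{b_{\beta_c}}\le L_c^{b_{\beta_c+1}}$, this system shows that $\calF_{c,\beta_c}$ is $\beta_c$-blocked on $U$. By Lemma~\ref{lem:phase}, we can decrease some $d_c$ by one on passing to a set of size at least $2^{-2\Delta}|V|$.

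The initial number of vertices allows $qd$ rounds, so the $d_c$ cannot all remain positive, a contradiction.
\end{proof}

\subsection{Lower bounds}

It is convenient to describe $H^d$ in coordinates. The \emph{level} of a set of at least two vectors is the first coordinate on which they do not all agree. Then $H^d$ has vertex set $V(H)^d$, and a triple of level $i$ is an edge exactly when its $i$-th entries form an edge of $H$. In particular, $(H^d)^m=H^{dm}$.

The coloring below is that of~\cite[Lemma 3.2]{BFS}. There it is applied to $3$-graphs outside the class generated from forward-colorable $3$-graphs by repeated substitution into tripartite ones. Treating its two kinds of colors separately gives more.

\begin{lemma}\label{lem:lower}
If $G$ is neither iterated tripartite nor forward-colorable, then $r(G;q)\ge2^{\Omega(q^2)}$.
\end{lemma}

\begin{proof}
Let $m=\lfloor q/3\rfloor$. A random partition into three parts separates a given triple with probability $2/9$. By a union bound, for some $n=2^{\Omega(m)}$ there is an $m$-coloring $\phi$ of the triples of $[n]$ in which each color class is tripartite. Color a triple of level $i$ in $[n]^m$ as follows. If its $i$-th entries are distinct, use their color under $\phi$. Otherwise exactly two of these entries agree, and we use a new color $(i,+)$ or $(i,-)$ according to whether the repeated entry is the larger or the smaller one.

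A color class of the first kind is $\Gamma^m$ for a tripartite $\Gamma$. Since $\Gamma\subseteq S_3^d$ for large $d$, it is contained in $S_3^{dm}$. The class of color $(i,\pm)$ is forward-colorable, as shown by the labelling $x\mapsto\pm x_i$. So none of the $3m$ colors contains $G$, and $r(G;q)>n^m$.
\end{proof}

\subsection{Putting it together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show by induction on $v(G)$ that each $G\in\calU$ is a subgraph of $S_h^d$ for some $h$ and $d$, and hence for all larger $h$ and $d$. If a set $U$ meets every edge exactly once, map the vertices of $U$ to distinct vectors $(1,i)$ and the others to distinct vectors $(i,1)$ with $i\ge2$. This embeds $G$ in $S_h^2$ for large $h$. Otherwise $G$ is reducible to a pair $(H,G[U])$ of smaller members of $\calU$. Take embeddings $\sigma$ of $H$ and $\rho$ of $G[U]$ into a common $S_h^d$. Map $x\in U$ to $(\sigma(v^*),\rho(x))$ and $x\notin U$ to $(\sigma(x),1,\dots,1)$. This embeds $G$ in $S_h^{2d}$.

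Applying the Erd\H{o}s--Szekeres bound in the link of a vertex gives $r(S_h;q)\le1+r(K_{h-1};q)\le q^{hq}$. Proposition~\ref{prop:power} now yields $r(G;q)\le r(S_h^d;q)\le2^{O(q^3\log q)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Part c) is Lemma~\ref{lem:lower}, and the coloring $\phi$ in its proof gives the lower bound in a). The upper bound in a) follows from Proposition~\ref{prop:families}.

For b), let $G$ be contained in a blow-up of $F=C_{t,d}$, and write $f=v(F)$ and $R=r(F;q)$. In a $q$-coloring on $N\ge R$ vertices, some color contains at least $N^f/(qR^f)$ labelled copies of $F$. By averaging, there is a partition of the vertices into $f$ classes such that an $f^{-f}$ fraction of these copies have their $i$-th vertex in the $i$-th class for all $i$. Regard these copies as the edges of an $f$-partite $f$-graph. By a theorem of Erd\H{o}s~\cite{Erdos}, there is $\eta=\eta(f,v(G))>0$ such that, for large $N$, every $f$-graph with $N$ vertices and at least $N^{f-\eta}$ edges contains a complete $f$-partite $f$-graph with parts of size $v(G)$. Such a subgraph gives a monochromatic $G$. Thus $r(G;q)\le(qR)^{O(1)}$, and Proposition~\ref{prop:families} completes the proof.
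\end{proof}

\section{Examples}\label{sec:examples}

We will use the fact that
\begin{equation}\label{eq:S4}
\text{if $\Gamma$ contains no $S_4$, then neither does $\Gamma^m$.}
\end{equation}
To see this, let $i$ be the level of a copy of $S_4$ in $\Gamma^m$. Some leaf differs from the center in coordinate $i$, so the two edges through that leaf have three distinct $i$-th entries. Then the third edge also has level $i$, and the $i$-th entries form a copy of $S_4$ in $\Gamma$. In particular, $S_4$ is not iterated tripartite.

Let $G_1=S_4$ and $G_{\ell+1}=S_3[\bullet,G_\ell,G_\ell]$. These are the $3$-graphs used in~\cite[Section 1.1]{BFS} to separate $\calU_\ell$ from $\calU_{\ell-1}$, and Theorem~\ref{thm:BFS} gives only $r(G_\ell;q)\le2^{O(q^\ell\log q)}$.

\begin{proposition}\label{prop:Gl}
For every $\ell\ge2$, we have $r(G_\ell;q)=2^{q^{2+o(1)}}$.
\end{proposition}

\begin{proof}
By induction $G_\ell\subseteq C_{3,\ell}$, so $G_\ell$ is conical. It contains $S_4$, so it is not iterated tripartite. By Theorem~\ref{thm:sharp}, it remains to show that it is not forward-colorable.

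Suppose that it has a suitable labelling, and let $x$ be the label of the vertex outside the two copies of $G_{\ell-1}$. Each copy contains an edge, so the first contains labels $a<a'$ and the second contains labels $b<b'$. If $x\ge\max\{a',b'\}$, then an edge with labels $x,a,b$ has a unique largest label. Otherwise we may assume that $x<b'$. The edges with labels $x,a,b'$ and $x,a',b'$ then force $a=b'=a'$. Both cases are impossible.
\end{proof}

One might expect the forward-colorable $3$-graphs, which are excluded from Theorem~\ref{thm:sharp}~c), to have Ramsey number at most $2^{q^{1+o(1)}}$. This is false. Let $G_*=S_4[S_3,\bullet,\bullet,\bullet]$, which consists of an edge and a triangle lying in the link of each vertex of that edge. It is forward-colorable: label the edge by $1,2,2$ and the triangle by $3,3,3$. We modify the coloring of Lemma~\ref{lem:lower} using a Reed--Solomon code.

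\begin{proposition}\label{prop:threehalves}
We have $r(G_*;q)\ge2^{\Omega((q/\log q)^{3/2})}$.
\end{proposition}

\begin{proof}
Let $\mathbb F$ be the field of order $2^{m^2}$. Order its elements and identify them with binary strings of length $m^2$. For $y\in\mathbb F^m$, put $P_y(X)=\sum_{i=1}^my_iX^{i-1}$. We color the triples of $\mathbb F^m$ with $O(m^2\log m)$ colors so that there is no monochromatic $G_*$. As there are $2^{m^3}$ vertices, this suffices.

Triples with three distinct entries at their level are colored as in Lemma~\ref{lem:lower}, using $O(m^2)$ colors. By~\eqref{eq:S4}, these colors contain no $S_4$. Any other triple of level $i$ can be written as $xyz$ with $x_i\ne y_i=z_i$. Let $j>i$ be the level of the pair $yz$. The color of the triple records its \emph{sign}, that is, whether $x_i<y_i$. It also records which of the following cases holds, together with the stated data.
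\begin{enumerate}[label=(\Roman*)]
\item If $P_y(x_i)\ne P_z(x_i)$, record the first position in which these two strings differ, and the position of the most significant binary digit in which $i$ and $j$ differ. Note that this digit is $0$ in $i$ and $1$ in $j$.
\item If $P_y(x_i)=P_z(x_i)$, record $i$ and the rank of $x_i$ among the roots of $P_y-P_z$, of which there are fewer than $m$.
\end{enumerate}

Consider a monochromatic $S_4$ of level $i$, with center $x$ and leaves $y,y',y''$. We claim that $y_i=y'_i=y''_i\ne x_i$. No edge has three distinct $i$-th entries, so the leaves which differ from $x$ in coordinate $i$ all have the same entry there. If exactly two leaves differ from $x$, say $y$ and $y'$, then $xyy'$ and $xyy''$ have opposite signs. If only $y$ does, then $xy'y''$ has some level $j>i$, and we may assume that the pair $xy'$ has level $j$. This is impossible in case (II), where the level is recorded. In case (I), the edge $xyy'$ forces the recorded digit of $j$ to be $1$, while $xy'y''$ forces it to be $0$. This proves the claim.

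In case (I), the strings $P_y(x_i),P_{y'}(x_i),P_{y''}(x_i)$ would now differ pairwise in the same position, which is impossible. So a monochromatic $G_*$ must have a color from case (II), recording some level $i$. By the claim, each of its three centers agrees with $y$ before coordinate $i$, and its $i$-th entry is the root of $P_y-P_{y'}$ of the recorded rank. The edge formed by the centers therefore has level greater than $i$, a contradiction.
\end{proof}

\section{Concluding remarks}\label{sec:concluding}

We have not determined the largest single-exponential growth rate, and the case $\ell=3$ of Problem~\ref{prob} remains open. The gap in the exponent is a factor of order $q$. Indeed, Axenovich, Gy\'arf\'as, Liu and Mubayi~\cite{AGLM} proved that $r(S_4;4q)\ge r(K_3;q)$, and the result of OpenAI mentioned in the introduction states that $r(K_3;q)=q^{\Theta(q)}$. We may therefore replace $\phi$ in Lemma~\ref{lem:lower} by a coloring on $m^{\Omega(m)}$ vertices with no monochromatic $S_4$. By~\eqref{eq:S4}, this gives $r(G_2;q)\ge2^{\Omega(q^2\log q)}$.

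\begin{problem}
Does every $G\in\calU$ satisfy $r(G;q)\le2^{O(q^2\log q)}$?
\end{problem}

The proof of Theorem~\ref{thm:sharp}~b) does not extend directly, because the center of a star can no longer be fixed once it is replaced by a hypergraph with edges. The systems that then arise have parameter of order $q\log q$, for which Lemma~\ref{lem:KM} is too expensive.

Forward-colorable $3$-graphs lie in $\calU_2$ (see~\cite{BFS}), so $2^{q^{3/2-o(1)}}\le r(G_*;q)\le2^{q^{2+o(1)}}$. This makes $G_*$ a natural candidate for a non-integer power of $q$. The Fano plane is also forward-colorable, and our results do not improve its bounds from~\cite{BFS}.

\end{document}
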